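# The Scattering Peak of the Dilute Sol in Cluster-Cluster Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure factor $S(q,t)$ of diffusion-limited cluster-cluster aggregation in a three-dimensional box is derived before gelation, in the limit of small number density $\rho$, without any mean-field closure. It is proved that the position $q_m$ and the height of the peak satisfy $q_m^4S(q_m,t)\sim12\pi\rho R_c/R_z^2$, where $R_z$ is the z-average radius of gyration and $R_c$ is a mean collision radius. The peak therefore lies neither at the inverse cluster size nor at the inverse distance between clusters. For clusters with a single length scale and fractal dimension $D$, the law $q_m\propto S(q_m,t)^{-1/D}$ is replaced by $q_m\propto S(q_m,t)^{-(D+1)/4D}$. The result holds while the largest cluster is below a small power of $1/\rho$. This condition is established up to times of order $\rho^{-1}\log(1/\rho)$ for a wide class of mobilities and boxes.

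## I. INTRODUCTION

The light scattered by an aggregating colloid often shows a peak at a nonzero wave vector. The peak has been seen in polystyrene suspensions [1], emulsions [2] and colloidal monolayers [3], and it is usually interpreted with diffusion-limited cluster-cluster aggregation (DLCA) [4,5]. Hasmy and Jullien [6] simulated this model in a periodic box. They concluded that, before the gel time $t_g$, the maximum of the structure factor follows the cluster size $\xi$:

$$q_m\propto 1/\xi\propto S(q_m,t)^{-1/D},\tag{1}$$

where $D$ is a fractal dimension. They also obtained a collapse $S=q_m^{-D}F(q/q_m)$.

Later simulations [7] associated the peak with the distance between neighbouring clusters. Sciortino, Tartaglia and Belloni [8] described an average cluster and its depletion zone in a mean-field theory. They argued that the two grow at different rates, so that the collapse is only approximate for fractal clusters. The presence of two lengths was also stressed in ref. [9]. The picture of ref. [8] is the closest to ours, but it rests on closure assumptions. Rigorous work has addressed other questions, such as the Smoluchowski limit of point-like particles [10] and the appearance of infinite clusters on the lattice [11]. We know of no rigorous determination of the peak for extended clusters in three dimensions.

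In this paper we obtain the position, height and shape of the peak in the dilute sol, with exact prefactors and arbitrary cluster shapes. We show that the first relation in (1) fails there, and we give the law that replaces it. We also derive a sum rule which holds at every concentration, through and beyond $t_g$.

## II. CONSTRAINTS ON THEORY

We consider the off-lattice model of ref. [6] in its small-step, Brownian form. There are $N\ge2$ spheres of unit diameter in a periodic box of volume $V=L^3$, and $\rho=N/V$. The centres $X_j$ start independent and uniform. The fraction $O(\rho)$ of spheres that overlap is bonded from the outset.

A cluster of $n$ spheres translates rigidly and independently with diffusion coefficient $\mu(n)$. Two clusters merge when they touch, and simultaneous mergers have probability zero. We assume that $\mu(1)=1$, that $\mu$ is nonincreasing and that $\mu(n)\ge1/n$. This includes the choice $n^{-1/D}$ of ref. [6].

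Write $i\sim j$ if two particles are in the same cluster (allowing $i=j$), and $r_{ij}$ for their shortest separation vector. For $q\in(2\pi/L)\mathbb Z^3\setminus\{0\}$, the structure factor and its intra-cluster part are

$$S(q,t)=\frac1N\mathbb E\Big|\sum_je^{iq\cdot X_j}\Big|^2,\qquad S_{\rm in}(q,t)=\frac1N\mathbb E\sum_{i\sim j}\cos(q\cdot r_{ij}).$$

The weight-average mass and the z-average radius of gyration are given by

$$\chi=S_{\rm in}(0,t),\qquad \chi R_z^2=\frac1{2N}\mathbb E\sum_{i\sim j}|r_{ij}|^2 .$$

Let $p_u$ be the periodic heat kernel of $\Delta$. We use four standard facts:

- $u^{3/2}p_u(x)$ increases with $u$.
- $p_u(x)\le Cu^{-3/2}e^{-|x|^2/Cu}+C/V$.
- $p_u-1/V$ is positive definite and at most $Cu^{-3/2}$.
- $Vp_u=1+O(e^{-u/L^2})$ for $u\ge L^2$.

A cluster $a$ has mass $n_a$, and $x_a$ is the position of its lowest-labelled particle. Two clusters touch when $x_a-x_b$ enters a set $K_{ab}$, which is a union of unit balls. Their *collision radius* $R_{ab}$ is the Newtonian capacity of $K_{ab}$, normalized to equal the radius for a ball. With $\sigma_{ab}=\mu(n_a)+\mu(n_b)$, define

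$$R_c(T)=\frac1{N\rho}\,\mathbb E\sum_{a\ne b}n_an_bR_{ab}\,p_{\sigma_{ab}T}(x_a-x_b),\tag{2}$$

where the clusters are those at time $t-T$ and any wider than $L/10$ are omitted. This is a mass-weighted average over neighbouring pairs.

Fix $\nu>1$, $0<\delta\le1/10$ and $0<\varepsilon\le\varepsilon_0(\delta)$, with $\varepsilon_0$ small. We let $\rho\to0$ with $V\le\rho^{-\nu}$, and set

$$m=\lfloor\rho^{-\varepsilon}\rfloor,\qquad T_0=\rho^{-1+\delta},\qquad R_c=R_c(T_0).$$

With $n_{\max}$ the largest cluster mass, the system is called a *sol* at time $t$ if

$$\mathbb P(n_{\max}(t)>m)\le V^{-3},\qquad \mathbb P(n_{\max}(t)<N)\ge\tfrac12 .\tag{3}$$

Below, $m^*$ denotes a power of $m$ with an absolute exponent, which may change from line to line. We take $\varepsilon_0$ so small that each such power is below $\rho^{-\delta/10}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the fixed parameters. "Negligible" means smaller than every power of $\rho$. An event of probability $O(V^{-3})$ contributes $O(\rho)$ to each average defined above, and we discard such events freely.

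Two estimates constrain the dynamics. The first assertion below adapts a bound of Hammond and Rezakhanlou [12].

**Lemma 1.** *Let $\Lambda=\mu(m)^{-3/2}\le m^{3/2}$. At any time $s$, on the event that $k$ given particles lie in different clusters and $n_{\max}\le m$, their positions have joint density at most $(\Lambda/V)^k$.*

*Moreover, there is $k_0=k_0(\nu)$ with the following property. In any time interval of length at most $\rho^{-2}$, outside an event of probability $O(V^{-4})$, and as long as $n_{\max}\le m$:*

*(a) every ball of radius $r\ge m$ contains at most $C\Lambda\rho r^3+2m^2$ centres;*

*(b) every ball of radius $m^3$ contains centres from at most $k_0$ clusters.*

*Proof.* Let $\mu_l$ be the current mobility of the $l$-th given particle. For bounded $f_l\ge0$ and $u<s$, consider

$$\mathbf 1\{\text{different clusters}\}\prod_l\mu_l^{3/2}\,\big(p_{\mu_l(s-u)}*f_l\big)(X_{i_l}(u)).$$

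This is a martingale between mergers. It cannot increase at a merger, because $u^{3/2}p_u$ is increasing. Its initial mean is at most $\prod_l V^{-1}\int f_l$, which gives the density bound.

If a ball $B$ holds $n\ge2m^2$ centres, it holds at least $(n/2)^m$ ordered $m$-tuples from different clusters. The mean number of such tuples is at most $(\Lambda\rho|B|)^m$. Hence $n\ge\max(2m^2,4\Lambda\rho|B|)$ has probability at most $2^{-m}$. Similarly, a ball of radius $3m^3$ holds centres from $k_0$ clusters with probability at most $(C\Lambda\rho m^9)^{k_0}$.

Take a union bound over integer times, a unit grid of ball centres and dyadic radii. Up to negligible probability no particle moves more than $m$ in a unit of time, so (a) and (b) extend to all times. ∎

Now consider a time window $[s,s+T]$ with $1\le T\le1/\rho$, on the event $n_{\max}(s)\le m$. Call the clusters present at time $s$ *units*. Give each label $i$ a fresh Brownian motion $W_i$, and let a cluster of mass $n$ follow $\sqrt{2\mu(n)}\,dW_i$, where $i$ is its lowest label.

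For a set $J$ of units, the *$J$-system* is the evolution in which only these units are present. Systems of disjoint sets are independent. A set of units is *linked* if it has a partition such that, when each part is run as its own system, the graph of pairs of units that touch during the window is connected.

**Lemma 2.** *For fixed $k\ge2$, the mean number of linked sets of $k$ units is $\lesssim N(m^8\rho T)^{k-1}$. The mean number of pairs of units whose free paths touch in a prescribed unit time interval is $\lesssim Nm^8\rho$. A linked set of at least $k$ units contains a linked set of between $k$ and $2k$ units.*

*Proof.* The touches that cause mergers form a forest. Complete it to a spanning tree of touches. Record the following data:

- the tree, and which of its edges are mergers;
- the order of the mergers;
- the $k$ masses;
- the $k-1$ touching times, rounded to the unit grid.

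There are $O(m^kT^{k-1})$ such records. Given a record, define approximate displacements by letting the mergers occur at the rounded times. These depend only on the record and on the $W_i$, so they are independent of the positions at time $s$.

Up to negligible probability every $W_i$ oscillates by at most $m$ per unit time, and the approximation error is then $O(m)$. Each tree edge therefore confines one relative position $x_a-x_b$, at time $s$, to a prescribed ball of radius $O(m)$. Lemma 1 bounds the mean count by $O\big(m^kT^{k-1}(\Lambda\rho)^kVm^{3(k-1)}\big)$. This proves the first claim, and fixing the touching time proves the second.

For the third, add the edges in the order of their first touching times. The first component to reach $k$ units has fewer than $2k$. Until that moment none of its units has merged with an outside unit, so it is linked by the induced partition. ∎

## III. RESULTS

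**Theorem 1.** *Suppose that $t\ge1/(m\rho)$ and that (3) holds. Then $R_c$ and $\chi R_z^2$ lie between $1/m^*$ and $m^*$. Uniformly for $\rho^{1/2-\delta}\le|q|\le\rho^{1/8}$,*

$$\chi-S(q,t)\sim\Gamma(q):=\frac{\chi R_z^2}{3}\,q^2+\frac{4\pi\rho R_c}{q^2}.\tag{4}$$

*Every maximizer $q_m$ of $S(\cdot,t)$ over $\rho^{1/2-\delta}\le|q|\le1$ satisfies*

$$S(q_m,t)\sim\chi,\qquad |q_m|^4\,S(q_m,t)\sim12\pi\rho\,\frac{R_c}{R_z^2}.\tag{5}$$

*If $\mu\equiv1$, or if $L\le\rho^{-1/2+\delta}$, this is the maximum over all $0<|q|\le1$. In the latter case $R_c\sim N^{-2}\,\mathbb E\sum_{a\ne b}n_an_bR_{ab}$, evaluated at time $t$.*

The first term of $\Gamma$ is Guinier's. The second is the Fourier transform of Smoluchowski's depletion profile $1-R_{ab}/r$. The difficulty is that $\Gamma$ is only of order $\rho^{1/2}$ at the peak, while a cluster may have a long collision history. We show that at these wave vectors only a short final window matters.

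*Proof.* For $\rho^{1/2-\delta}\le|q|\le1$, use the window $[t-T,t]$ with

$$T=\max\big(\rho^{-2/3},\ \rho^{-\delta/2}q^{-2}\big)\le T_0 .$$

Then $q^2T\ge\rho^{-\delta/2}$ and $m^8\rho T\le\rho^{\delta/2}$. We condition on the state at time $t-T$, and average over it when applying the lemmas.

*Step 1: reduction to pairs.* We use a recursion of Kirkwood–Salsburg type. Expansions in cluster histories appear, for hard spheres, in ref. [13].

Let $Y_J=\sum_je^{iq\cdot X_j(t)}$, computed in the $J$-system. A *block* is a set of units whose system is a single cluster at time $t$. Two disjoint blocks *meet* if their systems touch during the window. A set $J\subset J^+$ is a final cluster of the $J^+$-system exactly when it is a block met by no final cluster of the $(J^+\setminus J)$-system. The $J^+$-system is then the superposition of the two.

Define *chains* of disjoint blocks recursively. A single block is a chain, and it *bars* the blocks that meet it. If a chain $\mathbf J=(J_1,\dots,J_k)$ bars $J'$, then $(\mathbf J,J')$ is a chain. Among the blocks disjoint from it, the new chain bars:

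- those that meet $J'$;
- those that are barred by $\mathbf J$ and whose lowest label is below that of $J'$.

The units of a chain form a linked set. Let $\mathbf J^c$ be the set of remaining units. Let $\mathcal E(\mathbf J)$ be the event that $\mathbf J$ is a chain and no final cluster of the $\mathbf J^c$-system is barred. Selecting the barred cluster with the lowest label gives

$$\mathbf 1\{\mathbf J\text{ is a chain}\}=\mathbf 1_{\mathcal E(\mathbf J)}+\sum_{J'}\mathbf 1_{\mathcal E(\mathbf J,J')}.\tag{6}$$

On $\mathcal E(\mathbf J,J')$ we have $Y_{\mathbf J^c}=Y_{J'}+Y_{(\mathbf J,J')^c}$. Put

$$\Phi(\mathbf J)=\mathbb E[Y_{J_1}\overline{Y}_{\mathbf J^c};\mathcal E(\mathbf J)],\qquad \Pi(\mathbf J)=\mathbb E[Y_{J_1}\overline{Y}_{J_k};\mathcal E(\mathbf J)].$$

Then $N(S-S_{\rm in})$ is the average of $\sum_{J_1}\Phi(J_1)$. By (6) and independence,

$$\Phi(\mathbf J)=\mathbb E[Y_{J_1};\mathbf J\text{ is a chain}]\;\mathbb E\overline{Y}_{\mathbf J^c}-\sum_{J'}\big[\Pi(\mathbf J,J')+\Phi(\mathbf J,J')\big].\tag{7}$$

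The first term is negligible when $\mathbf J$ has fewer than $k_1$ units, for any fixed $k_1$. Indeed, at every moment the clusters of the systems $J_1,\dots,J_k$ have mobilities with $\sum1/\mu_a\le M:=k_1m$. By Cauchy–Schwarz, the matrix $\mathrm{diag}(\mu_a)-M^{-1}\mathbf 1\mathbf 1^{\top}$ is then positive semidefinite. Their joint motion can therefore be generated as a common Brownian translation, with diffusion coefficient $1/M$, plus an independent motion. The common translation affects no merger or meeting. It multiplies the first expectation in (7) by the negligible factor $e^{-q^2T/M}$.

Iterate (7) on all chains with fewer than $k_1$ units. There are $O(N^{k_1})$ such sequences. Let $\pi_k$ be the probability that some linked set has at least $k$ units. Lemma 2 gives $\pi_k\lesssim N\rho^{\delta(k-1)/2}$. The terms left unexpanded are of three kinds.

- Initial terms with $|J_1|\ge k_1$ total at most $N^2\pi_{k_1}$.
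- Terms $(\mathbf J,J')$ that reach $k_1$ units with $|J'|<k_2$ total $\lesssim N^3\rho^{\delta(k_1-1)/2}$, by Lemma 2.
- Terms with $|J'|\ge k_2$ total $\lesssim N^{k_1+2}\pi_{k_2}$, because the events in (6) are disjoint.

Choosing first $k_1$ and then $k_2$ large makes all three $O(N\rho)$.

The $\Pi$-terms with between $3$ and $k_1$ units total $O(Nm^*(\rho T)^2)$, by Lemma 2. In the two-unit terms, (6) replaces $\mathcal E(a,b)$ by the event that $a$ meets $b$, with an error bounded in the same way. Thus

$$S-S_{\rm in}=-\frac1N\,\mathbb E\sum_{a\ne b}Y_a\overline Y_b\,\mathbf 1\{a\text{ meets }b\}+O\big(m^*(\rho T)^2\big).\tag{8}$$

*Step 2: two free clusters.* Measure time in the clock of the relative motion, so that the window has length $U=\sigma_{ab}T$. Let $r_u$ be the relative position, with $r=r_0$, and let $\theta$ be its hitting time of $K=K_{ab}$. This set contains a unit ball and lies within distance $2m$ of the origin, so $1\le R_{ab}\le2m$.

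At contact, all particles of $a$ and $b$ are within $2m$ of each other. By the strong Markov property, the term $(a,b)$ of (8) has conditional mean

$$n_an_b\big(1+O(m|q|)\big)\,\mathbb E\big[e^{-q^2(U-\theta)};\theta\le U\big].\tag{9}$$

Let $\lambda$ be the equilibrium measure of $K$ in $\mathbb R^3$. It has mass $4\pi R_{ab}$, and its potential $\int\lambda(dy)/(4\pi|x-y|)$ equals one on $K$, all of whose points are regular [14]. Put $g_u=p_u*\lambda$. The first-entrance decomposition $g_u(r)=\mathbb E[g_{u-\theta}(r_\theta);\theta<u]$ gives

$$I_{ab}:=\int_0^Ue^{-q^2(U-u)}g_u(r)\,du=\mathbb E\big[\phi(U-\theta,r_\theta);\theta\le U\big],$$

where $\phi(v,x)=\int_0^ve^{-q^2(v-w)}g_w(x)\,dw$.

For $x\in K$, write $g_w=g^0_w+O(m/V)$, with $g^0_w$ the free-space term. It satisfies $\int_0^\infty g^0_w\,dw=1$ and $g^0_w\lesssim mw^{-3/2}$. Hence

$$\phi-e^{-q^2v}=\int_0^ve^{-q^2(v-w)}(1-e^{-q^2w})\,g^0_w\,dw-e^{-q^2v}\int_v^\infty g^0_w\,dw+O\Big(\frac m{q^2V}\Big).$$

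The first integral is $O(m|q|(1+q^2v)^{-3/2})$, and the second term is $O(mv^{-1/2}e^{-q^2v})$. Both are also at most one. Therefore

$$|\phi-e^{-q^2v}|\lesssim\frac{m}{(1+v)^{1/2}(1+q^2v)}+\frac m{q^2V}.$$

The first function on the right is decreasing and has integral $O(m/|q|)$. Sum over pairs, one unit interval of contact times at a time, using the second claim of Lemma 2. Replacing (9) by $n_an_bI_{ab}$ then changes (8) by

$$O\Big(m^*\Big[\frac{\rho}{|q|}+\frac{\rho T}{q^2V}\Big]\Big),$$

and $\rho T/(q^2V)\le(\rho T)^2$.

The range $u\le U/2$ contributes negligibly to $I_{ab}$. For $u\ge U/2$ and $y\in K$, the Gaussian derivative bounds give

$$|p_u(r-y)-p_U(r)|\lesssim\Big(\frac m{\sqrt U}+\frac{U-u}U\Big)p_{3U}(r),\qquad p_{3U}\le m^{3/2}p_{6T}.$$

Also, $\mathbb E\sum_{a\ne b}p_{6T}(x_a-x_b)\le\Lambda^2N\rho$ by Lemma 1. Integrating over $u$ and $y$, and using $T^{-1/2}\le|q|$, we obtain

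$$S=S_{\rm in}-\frac{4\pi\rho}{q^2}\Big[R_c(T)+O\Big(m^*|q|+\frac{m^*}{q^2T}\Big)\Big]+O\big(m^*(\rho T)^2\big).\tag{10}$$

*Step 3: independence of the window.* Evaluate the sum in (2) at time $u\in[t-T_0,t-T]$, with kernel $p_{\sigma_{ab}(t-u)}$. It is a martingale between mergers. Since $t-u\ge\rho^{-2/3}$, Lemma 1(a) bounds its jump at a merger by

$$m^*\sup_x\sum_jp_{2(t-u)}(x-X_j)\le m^*\rho .$$

By Lemma 2, the mean number of mergers in $[t-T_0,t]$ is $O(Nm^*\rho^\delta)$. Thus $R_c(T)=R_c+O(m^*\rho^\delta)$.

Our choice of $T$ gives $(\rho T)^2\le\rho^{2/3}+\rho^{1+\delta}/q^2$. So (10) becomes

$$S=S_{\rm in}-\frac{4\pi\rho}{q^2}\Big[R_c+O\big(m^*(|q|+\rho^{\delta/2})\big)\Big]+O\big(m^*\rho^{2/3}\big).\tag{11}$$

If $L\le\rho^{-1/2+\delta}$, the kernel in $R_c$ equals $1/V$ up to a negligible error. Each merger changes $\sum_{a\ne b}n_an_bR_{ab}$ by at most $Nm^*$. Hence $R_c$ equals the average stated in the theorem up to $O(m^*\rho^\delta)$.

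*Step 4: size of the coefficients.* The upper bounds follow from (3) and Lemma 1.

To bound $R_c$ below, put $w=2T_0/m$. Then $p_{\sigma_{ab}T_0}\ge m^{-3/2}p_w$. Positive definiteness gives

$$\sum_{a\ne b}n_an_b\,p_w(x_a-x_b)\ge\frac1V\sum_{a\ne b}n_an_b-Cw^{-3/2}Nm .$$

When $n_{\max}\le m$ and $n_{\max}<N$, we have $\sum_{a\ne b}n_an_b\ge N(N-n_{\max})\ge N^2/2m$. Since $w^{-3/2}\ll\rho/m^2$, condition (3) yields $R_c\gtrsim m^{-5/2}$.

Next take the window $[0,t_0]$ with $t_0=\rho^{-1}m^{-20}$. Join two units by an edge if their free paths touch. The relative position of two free spheres spends a mean time of order $t_0/V$ in the unit ball, and a mean time $O(1)$ when started there. They therefore touch with probability $\gtrsim t_0/V$. Initial overlaps remove only a vanishing fraction of these events, so there are $\gtrsim Nm^{-20}$ edges on average.

Lemma 2 allows only $O(Nm^{-24})$ linked triples, so most of these edges are isolated. At least one end of every edge takes part in an actual merger. The mean number of mergers per particle in $(0,t]$ is therefore $\gtrsim m^{-20}$.

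Each merger leaves a bonded pair at distance one. Use the cubic symmetry of the law, and $1-\cos x\ge x^2/3$ for $|x|\le1$. This gives

$$\chi R_z^2\gtrsim m^{-20},\qquad \chi-S_{\rm in}(q,t)\gtrsim m^{-20}q^2\quad(|q|\le1).\tag{12}$$

*Step 5: the maximum.* Cubic symmetry also gives $S_{\rm in}=\chi-\frac13\chi R_z^2q^2+O(m^5q^4+\rho)$.

The function $\Gamma$ is minimal at $q_*^4=12\pi\rho R_c/(\chi R_z^2)$. Its minimum lies between $\rho^{1/2}/m^*$ and $m^*\rho^{1/2}$. All errors are thus $o(\Gamma)$ for $|q|\le\rho^{1/8}$, which proves (4).

For $\rho^{1/8}\le|q|\le1$, (11) and (12) give $\chi-S\ge\rho^{1/4}/m^*\gg\Gamma(q_*)$. The wave-vector lattice has mesh at most $2\pi\rho^{1/3}\ll q_*$. Hence $|q_m|\sim q_*$ and $\chi-S(q_m,t)\sim\Gamma(q_*)\to0$, which proves (5).

If $L\le\rho^{-1/2+\delta}$, there is no nonzero wave vector below the range considered.

Finally let $\mu\equiv1$, and let $\theta_{ij}$ be the time at which $i$ and $j$ become bonded. The process $e^{-2q^2(t-u)}e^{iq\cdot(X_i-X_j)}$ is a martingale until $\theta_{ij}$, with initial mean zero. Therefore

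$$S_{\rm in}-S=\frac1N\,\mathbb E\sum_{i\sim j,\ i\ne j}e^{-2q^2(t-\theta_{ij})}\cos(q\cdot r_{ij}).$$

Choose a wave vector $q_0$ with $|q_0|\sim\rho^{3/10}$. For $|q|\le|q_0|$ the cosines lie in $[\frac12,1]$, and the exponentials decrease with $|q|$. So, by (11),

$$\chi-S(q,t)\ge\tfrac12(S_{\rm in}-S)(q_0,t)-O(\rho)\ge\rho^{2/5}/m^*\gg\Gamma(q_*).$$

No such $q$ can be a maximizer. ∎

It remains to show that condition (3) holds over a long range of times. If $N\le m$, its first half is automatic. Theorem 1 then applies for every mobility, up to the median time at which a single cluster remains. For $N>m$, both halves follow from the next result.

**Theorem 2.** *Suppose that $L\le\rho^{-1/2+\delta}$, or that $\mu$ is bounded below by a fixed positive constant. Then there is $c_0>0$ such that $\mathbb P(n_{\max}(t)>m)\le V^{-3}$ for all $t\le c_0\rho^{-1}\log(1/\rho)$.*

*Proof.* It suffices to take $t=c_0\rho^{-1}\log(1/\rho)$. We may discard the exceptional event of Lemma 1. Enlarging $k_0$ if necessary, we may also assume that no initial cluster exceeds $k_0$ particles.

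Trace the first cluster of mass above $m$ backwards, always following the larger partner. This leads to a particle $i$ whose cluster at most doubles at each merger. Put $Q=2^{k_0+2}$, and let $\ell\asymp\log(1/\rho)$ be the largest integer with $2Q^{\ell+1}\le m$.

For $1\le k\le\ell$, stage $k$ runs from the first time the mass of this cluster reaches $Q^k$ to the first time it reaches $Q^{k+1}$. The mass at the start of the stage is below $2Q^k$. At least half of the stages last at most $h=2t/\ell$, and $\rho h\asymp c_0$.

At the start of stage $k$, call a particle *far* if its distance from $i$ exceeds $m^3$. By Lemma 1(b), at most $k_0$ mergers of this stage bring in particles that are not far. If $F$ far particles are absorbed during the stage, then $Q^{k+1}\le2^{k_0}(2Q^k+F)$. Hence $F\ge2Q^k$.

Each absorbed particle comes within $r=2Q^{k+1}$ of $i$. Until then, its position relative to $i$ is a Brownian motion with clock rate at most two. From a distance $R\ge m^3$, such a motion enters the ball of radius $r$ within time $h$ with probability

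$$\lesssim r\big(R^{-1}e^{-R^2/Ch}+h/V\big).$$

This follows by dividing its mean occupation time of the ball, up to clock time $3h$, by the time $\gtrsim r^2$ spent there on average after entry.

Sum over dyadic shells using Lemma 1(a), and apply Markov's inequality. Given the past, the stage is completed in this way within time $h$ with probability at most

$$\eta=CQ\big[\Lambda\rho\min(h,L^2)+\rho h+1/m\big].$$

Under the first hypothesis $\Lambda\rho L^2\to0$. Under the second, $\Lambda$ is bounded. In both cases $\eta$ is as small as we wish when $c_0$ and $\rho$ are small. A union bound over $i$ and over the set of short stages gives $N2^\ell\eta^{\ell/2}\le V^{-4}$. ∎

In particular, under these hypotheses no cluster spans the box before $c_0\rho^{-1}\log(1/\rho)$, with probability tending to one.

The last result needs neither dilution nor condition (3). Newtonian potentials were used in a related way for the Smoluchowski equation in ref. [12].

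**Proposition 3.** *Let $d_i$ be the unwrapped displacement of particle $i$, and $\bar d$ the average of the $d_i$. For all $N$, $L$ and $t$,*

$$\lim_{u\downarrow0}\frac1V\sum_{q\ne0}e^{-uq^2}\,\frac{S(q,t)-1}{q^2}=\frac{\rho}{3N}\,\mathbb E\sum_i|d_i-\bar d|^2 .$$

*Proof.* Let $G=V^{-1}\sum_{q\ne0}e^{iq\cdot x}/q^2$ be the periodic Green function. The left side equals $N^{-1}\mathbb E\sum_{i\ne j}G(r_{ij})$. Away from the origin $\Delta G=1/V$, and unbonded centres are more than one unit apart. So $G(r_{ij})-|d_i-d_j|^2/6V$ is a martingale until bonding, and it is constant afterwards. Its initial mean is zero. Summing over $i\ne j$ gives the result. ∎

## IV. DISCUSSION

Theorem 1 places $|q_m|$ between $\rho^{1/4}/m^*$ and $m^*\rho^{1/4}$. Consequently $|q_m|R_z\to0$, while $|q_m|\rho^{-1/3}\to\infty$. The wavelength of the peak is much larger than the clusters and much smaller than their spacing.

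The collapse of $S$ itself is trivial in this limit, since $S(q,t)/S(q_m,t)\to1$ whenever $|q|/|q_m|\to x\in(0,\infty)$. A nontrivial master curve appears in the deficit:

$$\frac{\chi-S(q,t)}{\chi-S(q_m,t)}\longrightarrow\frac12\big(x^2+x^{-2}\big).$$

This curve is independent of time, of the mobility and of the cluster shapes.

To compare exponents, adopt the usual single-scale hypothesis $R_c\asymp R_z\asymp\xi$ and $\chi\asymp\xi^D$, which we do not prove. Equation (5) then gives

$$|q_m|\asymp\rho^{1/4}\,S(q_m,t)^{-(D+1)/4D},\qquad |q_m|\,\xi\asymp\big(\rho\,\xi^{3-D}\big)^{1/4}.$$

The exponent equals $1/D$ only for compact clusters. For $D=1.8$ it is $0.39$ instead of $0.56$. The quantity $\rho\xi^{3-D}$ is the volume fraction spanned by the clusters. If the formula is extrapolated beyond its proved range, $|q_m|\xi$ becomes of order one just when the clusters fill space. This suggests why (1) describes experiments near gelation [1,2].

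There is no conflict with Fig. 7 of ref. [6]. That figure uses $\pi/\xi$, read from the pair correlation function, in place of $q_m$. It therefore tests $S(q_m,t)\propto\xi^D$, which agrees with the first part of (5). González and Ramírez-Santiago [7] measured the peak directly and found $q_m$ decreasing roughly as $t^{-0.4}$. This is close to our exponent if $\chi\propto t$. Their concentrations lie outside the asymptotic regime, however, so the agreement is only suggestive.

## V. CONCLUSION

The scattering peak of the dilute DLCA sol obeys the parameter-free law (5), which replaces (1). For the power-law mobility of ref. [6], the law is proved unconditionally in boxes up to $\rho^{-1/2+\delta}$. With any fixed lower cutoff on that mobility, it is proved in boxes of arbitrary polynomial size. In both cases, for $N>m$, it holds up to times of order $\rho^{-1}\log(1/\rho)$.

Some cases remain open. For the uncut power law in larger boxes, the theorem is conditional on (3). For nonconstant mobility in such boxes, we have not excluded a higher maximum at $|q|<\rho^{1/2-\delta}$. The approach to $t_g$ and the value of $D$ are also beyond the present method.
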